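\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Hh}{\mathcal{H}^h}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

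\begin{document}

\title{Zero--full laws for the exceptional set\\
in the Siegel--Brjuno linearization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}. We give necessary and sufficient integral tests for the set
where the Brjuno condition fails to have zero Hausdorff measure or zero
capacity, in every dimension. The same tests hold for the set of spectra of
nonlinearizable germs. In $\C^n$, $n\ge2$, they show that the logarithmic
exponents $n$ and $n+1$ of Akramov and Rakhimov are sharp, and they decide the
critical cases. In one variable they close the gap between the known upper and
lower bounds, for both the Brjuno and the P\'erez-Marco conditions.}

\bigskip

\noindent{\small\emph{Key words and phrases}:
Brjuno condition, capacity, Cremer point, Hausdorff measure, linearization,
mass transference, P\'erez-Marco condition, small divisors, zero--full law.}

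\section{Introduction}

In this paper we determine the size, in terms of Hausdorff measures and
capacities, of the exceptional set in the linearization problem for holomorphic
germs
\begin{equation}\label{eq-germ}
 f(z)=(\la_1z_1,\dots,\la_nz_n)+O(|z|^2),\quad \la\in(\C\setminus\{0\})^n.
\end{equation}
We obtain an exact integral test in each dimension. It is a special case of a
zero--full law which covers a whole family of arithmetic conditions, for real
as well as complex frequencies.

Such a germ is \emph{linearizable} if it is holomorphically conjugate to its
linear part near the origin. The obstruction comes from the small divisors
\[
 \omega(\la,Q)=\min\{|\la^k-\la_j|: 2\le|k|_1\le Q,\ 1\le j\le n\},
\]
where $k$ is a multiindex of order $|k|_1$. We call $\la$ \emph{resonant} if one
of them vanishes. Cremer~\cite{Cremer} showed that very small divisors prevent
linearization, and in 1942 Siegel~\cite{Siegel} proved the first positive result
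in the presence of small divisors. By the theorem of Brjuno~\cite{Brjuno}, see
also P\"oschel~\cite{Poschel}, every germ \eqref{eq-germ} is linearizable if
\begin{equation}\label{eq-brjuno}
 \sum_{m=1}^\infty 2^{-m}\log^+\frac1{\omega(\la,2^m)}<\infty.
\end{equation}
For $n=1$ and $\la=e^{2\pi i\al}$, with $\al$ irrational, this is the condition
$\sum_i q_i^{-1}\log q_{i+1}<\infty$, where $q_i$ are the denominators of the
convergents of $\al$. Yoccoz~\cite{Yoccoz} proved that it is also necessary
for the linearizability of $\la z+z^2$.

Hausdorff dimension does not distinguish the set where \eqref{eq-brjuno} fails
from the set of resonances, so logarithmic scales are needed.
Sadullaev--Rakhimov~\cite{SR} showed that the non-Brjuno numbers have zero
capacity for the kernel $\log^\sigma(1/r)$ when $\sigma>2$.
Akramov--Ashirov~\cite{AA} improved this to
\begin{equation}\label{eq-AA}
 \Bigl(\log\frac1r\Bigr)^2\Bigl(\log\log\frac1r\Bigr)^\sigma,\quad\sigma>2.
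\end{equation}
Recently, Bazarbaev--Rakhimov~\cite{BR} proved that $2$ is the exact power of
the logarithm, for both capacity and Hausdorff measure.

In $\C^n$, $n\ge2$, Akramov--Rakhimov~\cite{AR} proved that \eqref{eq-brjuno}
fails only on a set of zero capacity for the kernel
$r^{2-2n}\log^\sigma(1/r)$, $\sigma>n$, and of zero Hausdorff measure for the
gauge $r^{2n-2}\log^{-\sigma}(1/r)$, $\sigma>n+1$. To our knowledge, the
sharpness of these exponents has remained open, and no necessary and sufficient
condition on the kernel or the gauge has been known, even for $n=1$.

To state our results, we call $\ka:[0,\infty)\to(0,\infty)$ \emph{admissible} if
it is continuous, nondecreasing and unbounded, and $e^{-s/2}\ka(s)$ is
nonincreasing for large $s$. Given $D\ge0$, it defines the kernel and the gauge
\begin{equation}\label{eq-K-h}
 K(r)=r^{-D}\ka\Bigl(\log^+\frac1r\Bigr)\quad\text{and}\quad h(r)=\frac1{K(r)}.
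\end{equation}
Let $\cX_n$ be the set of all $\la\in(\C\setminus\{0\})^n$ for which
\eqref{eq-brjuno} fails. Let $\cN_n$ be the set of all nonresonant $\la$ for
which some germ \eqref{eq-germ} is not linearizable. Brjuno's theorem says that
$\cN_n\subset\cX_n$.

\begin{thm}\label{thm-Cn}
Let $n\ge2$ and $D=2n-2$, and let $\ka$ be admissible. Let $U$ be a nonempty
open subset of $\{\la:0<\min_j|\la_j|<1<\max_j|\la_j|\}$.

{\rm(a)} If $\int_1^\infty s^n\,ds/\ka(s)<\infty$, then $\Hh(\cX_n)=0$.
Otherwise $\Hh(\cN_n\cap U)=\infty$.

{\rm(b)} If $\int_1^\infty s^{n-1}\,ds/\ka(s)<\infty$, then $\cX_n$ has zero
$K$-capacity. Otherwise $\cN_n\cap U$ has positive $K$-capacity.
\end{thm}

Some restriction on $U$ is necessary, since there are no small divisors if all
$|\la_j|<1$ or all $|\la_j|>1$. Note that $\cN_n$ and $\cX_n$ obey the same
law, whether or not they differ by more than the resonances. Choosing
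$\ka(s)=(1+s)^\sigma$ shows that both exponents in~\cite{AR} are sharp.

\begin{cor}\label{cor-exponents}
Let $n\ge2$ and $\sigma>0$. Each of the sets $\cX_n$ and $\cN_n$ has zero
capacity for the kernel $r^{2-2n}(1+\log^+(1/r))^\sigma$ if and only if
$\sigma>n$. Each of them has zero Hausdorff measure for the gauge
$r^{2n-2}\log^{-\sigma}(1/r)$ if and only if $\sigma>n+1$.
\end{cor}

In one variable the two tests coincide. Here we also include the condition
$\sum_i q_i^{-1}\log\log q_{i+1}<\infty$, which governs the existence of small
cycles, see P\'erez-Marco~\cite{PM}.

\begin{thm}\label{thm-one}
Let $D=0$, let $\ka$ be admissible and let $E\subset\R$ be the set of irrational
non-Brjuno numbers. If
\begin{equation}\label{eq-test-one}
 \int_1^\infty\frac{s\,ds}{\ka(s)}<\infty,
\end{equation}
then $E$ has zero $\Hh$-measure and zero $K$-capacity. Otherwise
\[
 \Hh(E\cap U)=\infty\quad\text{and}\quad\capp_K(E\cap U)=\capp_K U
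\]
for every nonempty bounded open set $U\subset\R$.

The same is true for the set of irrational numbers failing the P\'erez-Marco
condition, with \eqref{eq-test-one} replaced by
$\int_1^\infty(s\ka(s))^{-1}\log s\,ds<\infty$.
\end{thm}

Thus the true threshold in \eqref{eq-AA} is $\sigma>1$, and for $\sigma\le1$
the capacity is full in every interval. By Yoccoz's theorem, the test
\eqref{eq-test-one} also gives the exact size of the set of Cremer parameters in
the family $e^{2\pi i\al}z+z^2$. The statement $\Hh(E\cap U)=\infty$ follows
from the classical theorem of Jarn\'ik~\cite{Jarnik}, and the positivity of
the capacity for the kernel $\log^2(1/r)$ is due to~\cite{BR}.

The main difficulty with the upper bounds is that a series can diverge while
its terms tend to zero. The exceptional set is therefore not defined by a single
rate of approximation, and comparing it with one such rate causes a loss. In
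Section~\ref{sect-conv} we cover it using \emph{two} resonances at a time. The
first one confines the point to a very thin tube, and this compensates for the
smallness of the term produced by the second one.

For the lower bounds we use the mass transference principle of
Allen--Beresnevich~\cite{AB}, together with a counterpart for capacities which
is proved in Section~\ref{sect-mtp}. The general zero--full law is stated in
Section~\ref{sect-general}, and its proof is completed in
Section~\ref{sect-div}. Theorems~\ref{thm-Cn} and~\ref{thm-one} are deduced from
it in Section~\ref{sect-appl}.

\section{Notation and preliminaries}\label{sect-prelim}

\emph{In what follows, either $\F=\R$ and $n\ge1$, or $\F=\C$ and $n\ge2$. We let
\[
 b=\dim_\R\F,\quad N=bn\quad\text{and}\quad D=N-b,
\]
and identify $\F^n$ with $\R^N$. The function $\ka$ is admissible, and $K$ and
$h$ are given by \eqref{eq-K-h}.}

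\medskip

Positive constants whose values are unimportant are denoted by $c$ and $C$.
A \emph{plane} is an affine subspace $P\subset\R^N$ of dimension $D$, and
$P(r)=\{x:\dist(x,P)<r\}$. Note that $D=0$ exactly when $n=1$. We put
\[
 \ka^*(s)=\begin{cases}\ka(s),&\text{if }n=1,\\ (1+s)\ka(s),&\text{if }n\ge2.\end{cases}
\]
Admissibility gives $\ka(s+t)\le Ce^{t/2}\ka(s)$ for $s,t\ge0$, and so
\begin{equation}\label{eq-doubling}
 K(r)\le K(s)\le C(r/s)^{D+1/2}K(r),\quad 0<s\le r.
\end{equation}
We let $K(0)=\infty$. Since $D+\frac12<N$, it follows that
\begin{equation}\label{eq-A1}
 \frac1{r^N}\int_{B(0,r)}K(|x-y|)\,dy\le CK(|x|),\quad x\in\R^N,\ r>0.
\end{equation}
Indeed, if $|x|\ge2r$ then the integrand is at most $CK(|x|)$. Otherwise,
integrating \eqref{eq-doubling} over $B(0,3r)$ bounds the left-hand side by
$CK(3r)\le CK(|x|)$.

\begin{deff}
The \emph{potential} and the \emph{energy} of a Borel measure $\mu$ are
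\[
 K\mu(x)=\int K(|x-y|)\,d\mu(y)\quad\text{and}\quad I(\mu)=\int K\mu\,d\mu.
\]
The \emph{$K$-capacity} of $E$ is $\capp_K E=\sup_\nu1/I(\nu)$, where $\nu$ runs
over the probability measures concentrated on Borel subsets of $E$. We say that
$E$ has \emph{zero $K$-capacity} if it is contained in open sets of arbitrarily
small $K$-capacity.
\end{deff}

Our upper bounds thus concern the outer capacity and our lower bounds the inner
one. A set of zero $K$-capacity is a null set for every measure of finite
energy.

We will treat Hausdorff measures and capacities together, using the outer
measures
\begin{align*}
 M_1(E)&=\inf\Bigl\{\sum_ih(r_i):E\subset\bigcup_iB(x_i,r_i)\Bigr\},\\
 M_2(E)&=\inf_{G\supset E\text{ open}}\ \sup\{\mu(G):K\mu\le1\text{ in }\R^N\}.
\end{align*}
As usual, $M_1(E)=0$ if and only if the Hausdorff measure $\Hh(E)$ is zero.

\begin{lem}\label{lem-M2}
If $G$ is open, then $M_2(G)\le\capp_KG\le CM_2(G)$. In particular, $E$ has zero
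$K$-capacity if and only if $M_2(E)=0$.
\end{lem}

\begin{proof}
If $K\mu\le1$ and $F\subset G$ is compact with $\mu(F)>0$, then
$\mu|_F/\mu(F)$ has energy at most $1/\mu(F)$. This gives the first inequality.

Let $\nu$ be a probability measure on $G$ with finite energy. There is a compact
set $F\subset G$ such that $\nu(F)\ge\frac14$ and $K\nu\le2I(\nu)$ on $F$. If
$x'$ is a point in $F$ nearest to $x$, then $|x'-y|\le2|x-y|$ for all $y\in F$.
Hence $K(\nu|_F)\le CI(\nu)$ everywhere, by \eqref{eq-doubling}, and
$M_2(G)\ge c/I(\nu)$.
\end{proof}

\begin{lem}\label{lem-tube}
Let $(M,w)$ be one of the pairs $(M_1,w_1)$ and $(M_2,w_2)$, where
$w_1(s)=1/\ka(s)$ and $w_2(s)=1/\ka^*(s/2)$. If $P$ is a plane,
$0<\rho\le\frac12$ and $0<r\le\rho^2$, then
\begin{equation}\label{eq-tube}
 M(B(x,\rho)\cap P(r))\le C\rho^Dw\Bigl(\log\frac1r\Bigr).
\end{equation}
In particular, $M(P)=0$.
\end{lem}

\begin{proof}
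The set $T=B(x,\rho)\cap P(r)$ can be covered by $C(\rho/r)^D$ balls of radius
$r$, which proves \eqref{eq-tube} for $M_1$.

Assume that $K\mu\le1$ and let $L=\log(1/r)$. If $D=0$, then $P=\{z\}$ and
$\mu(T)\ka(L)\le K\mu(z)\le1$. If $D>0$, let $Z=P\cap B(x,3\rho)$, equipped with
$D$-dimensional Lebesgue measure. For $y\in T$, polar coordinates around the
projection of $y$ onto $P$ give
\[
 \int_ZK(|y-z|)\,dz\ge c\int_r^{\sqrt r}K(2s)s^{D-1}\,ds
 \ge cL\ka(L/2)\ge c\ka^*(L/2).
\]
By Fubini's theorem, $c\ka^*(L/2)\mu(T)\le\int_ZK\mu\,dz\le C\rho^D$.
The last claim follows by letting $r\to0$, since $\ka$ is unbounded.
\end{proof}

\section{Conditions of Brjuno type}\label{sect-general}

For $k\in\Z^n$ we write $|k|=\max_i|k_i|$, and for $z\in\C$ we write
$\|z\|=\dist(z,\Z)$. If $\F=\R$, we let $\Lambda=\Z^n\setminus\{0\}$ and
$\cS=\R^n$. If $\F=\C$, we let
\begin{align*}
 \Lambda&=\{k-e_j:k\text{ is a multiindex},\ |k|_1\ge2,\ 1\le j\le n\},\\
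 \cS&=\{\al\in\C^n:\min_j\im\al_j<0<\max_j\im\al_j\},
\end{align*}
where $e_j$ are the standard basis vectors. For $k\in\Z^n\setminus\{0\}$ and
$p\in\Z$, consider the plane $P_{k,p}=\{\al\in\F^n:k\cdot\al=p\}$, where
$k\cdot\al=\sum_ik_i\al_i$. We have
\begin{equation}\label{eq-dist}
 |k|\dist(\al,P_{k,p})\le|k\cdot\al-p|\le\sqrt n\,|k|\dist(\al,P_{k,p}).
\end{equation}
A point is \emph{resonant} if it lies on some $P_{k,p}$ with $k\in\Lambda$.
By Lemma~\ref{lem-tube}, the resonant points form a set of zero $\Hh$-measure
and zero $K$-capacity. The small divisors of $\al$ are recorded by the
nondecreasing sequence
\[
 L_m(\al)=\max\Bigl\{\log^+\frac1{\|k\cdot\al\|}:k\in\Lambda,\ |k|\le2^m\Bigr\},
 \quad m=0,1,\dots.
\]

\emph{From now on, $\beta>0$ is fixed, and $\phi$ is an increasing homeomorphism
of $[0,\infty)$ such that $\phi(2s)\le A\phi(s)$ for some $A>1$ and all $s\ge0$.
Its inverse is denoted by $\tau$, and $\phi(\infty)=\infty$.}

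\medskip

It follows that $\tau(At)\ge2\tau(t)$, and hence
\begin{equation}\label{eq-tau}
 \tau(t)\ge ct^c\quad\text{for }t\ge1.
\end{equation}

\begin{deff}
The \emph{exceptional set} and the \emph{Cremer set} are the Borel sets
\begin{align*}
 \cE&=\Bigl\{\al\in\F^n:\sum_{m=0}^\infty\bigl(2^{-m}\phi(L_m(\al))\bigr)^\beta=\infty\Bigr\},\\
 \cC&=\Bigl\{\al\in\F^n:\al\text{ is nonresonant and }
   \limsup_{m\to\infty}2^{-m}\phi(L_m(\al))=\infty\Bigr\}.
\end{align*}
\end{deff}

Clearly $\cC\subset\cE$. The Brjuno condition corresponds to $\phi(s)=s$ and
$\beta=1$. For $\F=\R$ this is the condition on the frequency vector $(\al,1)$
used in KAM theory. The following result contains all our measure and capacity
estimates.

\begin{thm}\label{thm-main}
\textup{(Zero--full law)}
Let $U\subset\cS$ be a nonempty bounded open set.

{\rm(a)} If $\int_1^\infty t^n\,dt/\ka(\tau(t))<\infty$, then $\Hh(\cE)=0$.
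Otherwise $\Hh(\cC\cap U)=\infty$.

{\rm(b)} If $\int_1^\infty t^n\,dt/\ka^*(\tau(t))<\infty$, then $\cE$ has zero
$K$-capacity. Otherwise $\capp_K(\cC\cap U)=\capp_KU$.
\end{thm}

\section{Pairs of resonances and the convergence case}\label{sect-conv}

\emph{In this section $(M,w)$ is one of the pairs in Lemma~\ref{lem-tube}, and
$B=B(0,R)$ is a fixed ball. The constants may depend on $R$.}

\medskip

The set of all $\al\in B$ satisfying $\|k'\cdot\al\|<r$ for some $0<|k'|\le Y$
has $M$-measure at most $CY^{n+1}w(\log(1/r))$. The next lemma gains a factor
$\rho$ when $\al$ is also close to another resonance. It is essential that no
separation between the sizes of the two integer vectors is required.

\begin{lem}\label{lem-pair}
Let $0<\rho\le\frac12$, $0<r\le\rho^2$ and $(k,p)\in\Z^n\times\Z$ with
$0<|k|\le Y$. Let $E(k,p;\rho,r,Y)$ consist of all $\al\in B$ such that
\begin{equation}\label{eq-pair}
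 |k\cdot\al-p|<\rho^2\quad\text{and}\quad|k'\cdot\al-p'|<r
\end{equation}
for some $(k',p')\in\Z^n\times\Z$ which is not proportional to $(k,p)$ and
satisfies $0<|k'|\le Y$. Then
\[
 M(E(k,p;\rho,r,Y))\le C\rho Y^{n+1}w\Bigl(\log\frac1r\Bigr).
\]
\end{lem}

\begin{proof}
By \eqref{eq-tube}, it is enough to cover the set by $C\rho^{1-D}Y^{n+1}$ sets of
the form $B(x,\rho)\cap P_{k',p'}(r)$. Note that \eqref{eq-pair} implies that
$\al\in P_{k,p}(\rho^2)\cap P_{k',p'}(r)$.

Assume first that $Y>1/\rho$. We cover $B\cap P_{k,p}(\rho^2)$ by $C\rho^{-D}$
balls of radius $\rho$. On each of them $k'\cdot\al$ varies by at most $CY\rho$.
So for each ball and each of the $CY^n$ vectors $k'$, at most $C(Y\rho+1)\le CY\rho$
integers $p'$ can occur in \eqref{eq-pair}. This gives the required cover.

Assume next that $Y\le1/\rho$. Since $\al\in B$, at most $CY^{n+1}$ pairs
$(k',p')$ can occur. Fix one of them and let $\al$ satisfy \eqref{eq-pair}.
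If $k'$ were parallel to $k$, then for an index $i$ with $k_i\ne0$,
\[
 k_i'p-k_ip'=k_i(k'\cdot\al-p')-k_i'(k\cdot\al-p)
\]
would be a nonzero integer of modulus less than $2Y\rho^2\le1$, which is
impossible. Hence $k_ik_j'-k_jk_i'$ is a nonzero integer for some $i$ and $j$.
By Cramer's rule, we can move $\al$ into $P_{k,p}\cap P_{k',p'}$ by changing each
of $\al_i$ and $\al_j$ by at most $2Y\rho^2\le2\rho$. This intersection is an
affine subspace of dimension $D-b$. The points $\al\in B$ satisfying
\eqref{eq-pair} are thus covered by $C\rho^{b-D}\le C\rho^{1-D}$ balls of radius
$\rho$. Summing over $(k',p')$ concludes the proof.
\end{proof}

Fix an integer $\ell$ with $2^{\ell-1}\ge A$, so that
$\tau(2^{j+\ell})\ge2\tau(2^{j+1})$ for all $j$. Let $r_j=e^{-\tau(2^j)}$ and,
for $j$ so large that $r_j\le\frac14$,
\begin{equation}\label{eq-Ej}
 E_j=\bigcup_{j'\ge j+\ell}\ \bigcup_{0<|k|\le4^j}\ \bigcup_{p\in\Z}
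 E\bigl(k,p;\sqrt{r_j},r_{j'},2^{j+j'}\bigr).
\end{equation}

\begin{lem}\label{lem-select}
Every nonresonant $\al\in\cE\cap B$ belongs to infinitely many $E_j$.
\end{lem}

\begin{proof}
All $L_m=L_m(\al)$ are finite. Let $J$ be the set of those $j\ge0$ for which
$2^j<\phi(L_m)\le2^{j+1}$ for some $m$. For $j\in J$, let $m_j$ be the smallest
such $m$ and put $\eps_j=2^{j-m_j}$. Summing geometric series, we get
\[
 \infty=\sum_{m=0}^\infty\bigl(2^{-m}\phi(L_m)\bigr)^\beta
 \le C+C\sum_{j\in J}\eps_j^\beta.
\]
The indices with $\eps_j<2^{-j}$ give a finite contribution to the last sum.
Let $j_0<j_1<\dots$ be the remaining ones. Then $j_i\ge i$ and
$\sum_i\eps_{j_i}^\beta=\infty$, so there are infinitely many $i$ with
\[
 \eps_{j_{i+\ell}}\ge2^{-i}\ge2^{-j_i}.
\]
For such an $i$, let $j=j_i$ and $j'=j_{i+\ell}\ge j+\ell$. Then
$2^{m_j}\le4^j$ and $2^{m_{j'}}\le2^{j+j'}$. By the definition of $L_{m_j}$ and
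$L_{m_{j'}}$, there are $(k,p)$ and $(k',p')$ with $0<|k|\le4^j$ and
$0<|k'|\le2^{j+j'}$ such that
\[
 r_{j+1}\le|k\cdot\al-p|<r_j\quad\text{and}\quad
 |k'\cdot\al-p'|<r_{j'}\le r_{j+1}^2.
\]
If the two pairs were proportional, then
\[
 |k'\cdot\al-p'|=\frac{|k'|}{|k|}|k\cdot\al-p|\ge4^{-j}r_{j+1},
\]
and hence $r_{j+1}>4^{-j}$. By \eqref{eq-tau}, this is false for large $j$.
Thus $\al\in E_j$ for all sufficiently large $j$ obtained in this way.
\end{proof}

\begin{proof}[Proof of the convergence parts of Theorem~\ref{thm-main}]
We take $(M,w)=(M_1,w_1)$ in (a) and $(M,w)=(M_2,w_2)$ in (b). Since $w$ is
nonincreasing and $\frac12\tau(t)\ge\tau(t/A)$, the assumption implies in both
cases that
\[
 \sum_{j'=0}^\infty2^{j'(n+1)}w(\tau(2^{j'}))<\infty.
\]
At most $C4^{j(n+1)}$ pairs $(k,p)$ give nonempty sets in \eqref{eq-Ej}.
Lemma~\ref{lem-pair} therefore shows that
\[
 M(E_j)\le C4^{j(n+1)}\sqrt{r_j}\sum_{j'\ge j+\ell}2^{(j+j')(n+1)}w(\tau(2^{j'}))
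 \le C8^{j(n+1)}e^{-\tau(2^j)/2}.
\]
By \eqref{eq-tau}, the right-hand side is summable over $j$. Hence the set of
points lying in infinitely many $E_j$ is $M$-null. The same is true of the
resonant points, so Lemma~\ref{lem-select} gives $M(\cE\cap B)=0$. Letting
$R\to\infty$ yields $M(\cE)=0$.
\end{proof}

\section{Mass transference}\label{sect-mtp}

In this section we pass from Lebesgue measure to Hausdorff measures and
capacities. For Hausdorff measures we can use the following extension of the
mass transference principle of Beresnevich--Velani~\cite{BV}.

\begin{thm}\label{thm-AB}
\textup{(Theorem~1 in Allen--Beresnevich~\cite{AB})}
Let $P_i$ be planes and let $0<r_i\to0$. Assume that $h$ and $g(r)=r^{-D}h(r)$
are continuous, nondecreasing and tend to $0$ as $r\to0$, and that $r^{-N}h(r)$
is monotone. If almost every point of a ball $B_0$ lies in infinitely many of
the sets $P_i(g(r_i)^{1/b})$, then
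\[
 \Hh\Bigl(B\cap\limsup_{i\to\infty}P_i(r_i)\Bigr)=\Hh(B)
 \quad\text{for every ball }B\subset B_0.
\]
\end{thm}

Only small values of $r$ matter here. Our gauge $h$ satisfies the assumptions for
such $r$, and $\Hh(B)=\infty$ since $r^{-N}h(r)\to\infty$ as $r\to0$.

If $D>0$, then a tube has smaller capacity than its Hausdorff content suggests,
by a logarithmic factor. This is why $\ka^*$ appears in the next result. Its proof
combines a selection of disjoint balls, as in~\cite{BV}, with the repeated
redistribution of mass used for the logarithmic capacity on an interval in
Kleptsyn--Quintino~\cite{KQ}, which goes back to Ursell.

\begin{prop}\label{prop-mtp}
Let $P_i$ be planes and let $0<r_i\le\delta_i\le1$ be such that
\begin{equation}\label{eq-small}
 \delta_i^b\ka^*\Bigl(\log\frac1{r_i}\Bigr)\to0\quad\text{as }i\to\infty.
\end{equation}
Assume that almost every point of the bounded open set $U$ lies in infinitely
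many of the sets $P_i(\delta_i)$. Then
\[
 \capp_K\Bigl(U\cap\limsup_{i\to\infty}P_i(r_i)\Bigr)=\capp_KU.
\]
\end{prop}

Note that \eqref{eq-small} forces $\delta_i\to0$. We call a probability measure
\emph{good} if it has compact support and bounded density. Good measures have
finite energy, by \eqref{eq-doubling}. The proof of Proposition~\ref{prop-mtp}
rests on the following two lemmas.

\begin{lem}\label{lem-cylinder}
Let $P$ be a plane, $x\in P$ and $0<r\le\delta\le1$. Then there is a good measure
$\sigma$ with $\supp\sigma\subset B(x,\frac12\delta)\cap P(r)$ and
$I(\sigma)\le C\delta^{-D}\ka^*(\log(1/r))$.
\end{lem}

\begin{proof}
Let $\sigma$ be the normalized Lebesgue measure on the set of all $x+u+v$, where
$u$ is parallel and $v$ is orthogonal to $P$, $|u|\le\frac14\delta$ and
$|v|\le\frac14r$. Then
\[
 \sigma(B(y,s))\le C(s/\delta)^D\min\{1,s/r\}^b\quad\text{for all }y\text{ and }s.
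\]
Fix $y\in\supp\sigma$ and split $K\sigma(y)$ over dyadic annuli around $y$.
The annuli with radii $s=2^{-i}r$, $i\ge0$, contribute at most
\[
 C\delta^{-D}\sum_{i=0}^\infty2^{-ib}\ka\Bigl(\log\frac{2^i}r\Bigr)
 \le C\delta^{-D}\ka\Bigl(\log\frac1r\Bigr).
\]
If $D=0$, then no other annuli meet $\supp\sigma$. If $D>0$, then there are at
most $C(1+\log(1/r))$ others, and each of them contributes at most
$C\delta^{-D}\ka(\log(1/r))$.
\end{proof}

\begin{lem}\label{lem-step}
Under the assumptions of Proposition~\ref{prop-mtp}, let
$G_l=\bigcup_{i\ge l}P_i(r_i)$. Let $V\subset U$ be open, let $\mu$ be a good
measure with $\supp\mu\subset V$, and let $\eps>0$. Then for every $l$ there is a
good measure $\mu'$ with $\supp\mu'\subset V\cap G_l$ and
$I(\mu')\le I(\mu)+\eps$.
\end{lem}

\begin{proof}
Let $0<\eta<1$. Consider all closed balls in $V$ with centre on $P_i$ and radius
$\delta_i\le\eta$, for some $i\ge l$. Almost every point of $V$ lies in
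arbitrarily small balls of this kind. By the Vitali covering theorem, there are
finitely many pairwise disjoint ones, $B_j$ with centre $x_j\in P_{i(j)}$ and
radius $\delta_{i(j)}$, such that $\gamma:=\sum_j\mu(B_j)\ge1-\eta$. Let
$\sigma_j$ be given by Lemma~\ref{lem-cylinder} for $P_{i(j)}$, $x_j$,
$r_{i(j)}$ and $\delta_{i(j)}$, and set
\[
 \mu'=\frac1\gamma\sum_j\mu(B_j)\sigma_j.
\]
This is a good measure with support in $V\cap G_l$.

Let $f$ be the density of $\mu$. Since
$\mu(B_j)\le C\|f\|_\infty\delta_{i(j)}^N$, the diagonal terms in
$\gamma^2I(\mu')$ satisfy
\[
 \sum_j\mu(B_j)^2I(\sigma_j)
 \le C\|f\|_\infty\sup_{i:\,\delta_i\le\eta}\delta_i^b\ka^*\Bigl(\log\frac1{r_i}\Bigr),
\]
which tends to $0$ as $\eta\to0$, by \eqref{eq-small}.

Next, let $j\ne j'$, $y\in\supp\sigma_j$, $y'\in\supp\sigma_{j'}$, $z\in B_j$ and
$z'\in B_{j'}$. As the balls are disjoint, we have
$|y-y'|\ge\frac12|x_j-x_{j'}|\ge\frac14|z-z'|$. Also $|y-y'|\ge|z-z'|-4\eta$.
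The sum of the off-diagonal terms in $\gamma^2I(\mu')$ is therefore at most
\[
 \iint K\bigl(\max\bigl\{\tfrac14|z-z'|,|z-z'|-4\eta\bigr\}\bigr)\,d\mu(z)\,d\mu(z').
\]
By \eqref{eq-doubling} and dominated convergence, this tends to $I(\mu)$ as
$\eta\to0$. It remains to choose $\eta$ small enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-mtp}]
Let $\eps>0$ and let $\nu$ be a probability measure on $U$ with finite energy. We
first find a good measure $\mu_0$ with $\supp\mu_0\subset U$ and
$I(\mu_0)\le I(\nu)+\eps$. After restricting $\nu$ to a large compact subset of
$U$ and normalizing, we may assume that $\supp\nu\subset U$. Let $\chi_r$ be the
normalized characteristic function of $B(0,r)$. For small $r$, the measure
$\nu*\chi_r$ is good and has support in $U$. By \eqref{eq-A1}, the kernels
$K(|\cdot|)*\chi_r*\chi_r$ are dominated by $CK(|\cdot|)$, and they converge to
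$K(|\cdot|)$ outside the origin as $r\to0$. Since $\nu$ has no atoms,
$I(\nu*\chi_r)\to I(\nu)$, which gives $\mu_0$.

Let $V_0=U$. Using Lemma~\ref{lem-step} repeatedly, we choose good measures
$\mu_l$ and open sets $V_l$, $l=1,2,\dots$, such that
\[
 \supp\mu_l\subset V_l\subset\overline{V_l}\subset V_{l-1}\cap G_l
 \quad\text{and}\quad I(\mu_l)\le I(\mu_{l-1})+2^{-l}\eps.
\]
A subsequence of $\mu_l$ converges weakly to a probability measure $\mu$
supported on
\[
 \bigcap_{l=1}^\infty\overline{V_l}\subset U\cap\limsup_{i\to\infty}P_i(r_i).
\]
The energy is lower semicontinuous under weak convergence, so
$I(\mu)\le I(\nu)+2\eps$. As $\nu$ and $\eps$ were arbitrary, the result follows.
\end{proof}

\section{The divergence case}\label{sect-div}

To apply the results of Section~\ref{sect-mtp}, we need a theorem of
Khintchine--Groshev type in which the integer vectors are restricted to
$\Lambda$. For $\F=\C$ we obtain it by freezing one coordinate $\al_1$ and
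working modulo the lattice $\Z+\al_1\Z$.

\begin{lem}\label{lem-KG}
Let $\theta:[1,\infty)\to(0,\infty)$ be nonincreasing, with $\theta(t)\to0$ as
$t\to\infty$ and $\int_1^\infty t^n\theta(t)^b\,dt=\infty$. Then almost every
$\al\in\cS$ lies in $P_{k,p}(\theta(|k|))$ for infinitely many
$(k,p)\in\Lambda\times\Z$.
\end{lem}

\begin{proof}
Let $d=n+1-b\ge1$, let $\Gamma\subset\F$ be a lattice of rank $b$, and let
$W\subset(0,\infty)^d$ be a nonempty open cone. We claim that for almost every
$\xi\in\F^d$,
\begin{equation}\label{eq-KG}
 \dist(k\cdot\xi,\Gamma)<|k|\theta(|k|)
 \quad\text{for infinitely many }k\in W\cap\Z^d.
\end{equation}

For $d=1$ this follows, after a real linear change of variables, from two
classical versions of Khintchine's theorem. They say that if $\psi>0$ and
$\sum_q\psi(q)^b=\infty$, then for almost every $x\in\R^b$ there are infinitely
many $q\ge1$ with $\dist(qx,\Z^b)<\psi(q)$. For $b=1$ this holds if $\psi(q)/q$
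is nonincreasing, by Duffin--Schaeffer~\cite{DS}. For $b=2$ it holds with no
further assumption, by Gallagher~\cite{Gallagher}.

For $d\ge2$, we regard the inequalities in \eqref{eq-KG} as events on the torus
$(\F/\Gamma)^d$. Two different primitive vectors $k,k'\in W$ are linearly
independent. Thus $\xi\mapsto(k\cdot\xi,k'\cdot\xi)$ is a homomorphism onto
$(\F/\Gamma)^2$, and it preserves the Haar measure. The events corresponding to
primitive vectors are therefore pairwise independent, and have probabilities at
least $c\min\{1,|k|\theta(|k|)\}^b$. For large $Q$, the cone $W$ contains at least
$cQ^d$ primitive vectors with $\frac12Q<|k|\le Q$. Since $d+b=n+1$, we have
\[
 \sum_{m=0}^\infty2^{md}\min\{1,2^m\theta(2^m)\}^b=\infty.
\]
The Borel--Cantelli lemma for pairwise independent events now gives
\eqref{eq-KG}.

If $\F=\R$, then $d=n$, and the lemma follows from \eqref{eq-KG} and
\eqref{eq-dist} with $\Gamma=\Z$.

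Let $\F=\C$, so that $d=n-1$, and write $\al=(\al_1,\al')$. It is enough to
consider a small ball $V$ around a given point in $\cS$. After permuting the
coordinates, we may assume that $\im\al_1\le-c$ and $\im\al_2\ge c$ in $V$.
Choosing the cone $W$ close to the coordinate axis corresponding to $\al_2$, we
get
\[
 c|k'|\le\im(k'\cdot\al')\le C|k'|\quad\text{for }\al\in V\text{ and }k'\in W.
\]
Hence there is $C_1\ge1$ such that, if $\al\in V$, $k'\in W$, $k_1,p\in\Z$ and
$|k_1\al_1+k'\cdot\al'-p|\le\frac12c|k'|$, then $0<k_1\le C_1|k'|$. This is seen
by taking imaginary parts.

Now fix $\al_1$ and apply \eqref{eq-KG} with $\Gamma=\Z+\al_1\Z$ and with
$\theta(C_1t)$ in place of $\theta(t)$. For almost every $\al'$ with $\al\in V$,
we obtain infinitely many $k'\in W\cap\Z^{n-1}$, and integers $k_1$ and $p$, such
that $k=(k_1,k')$ satisfies
\[
 |k\cdot\al-p|<|k'|\theta(C_1|k'|).
\]
When $|k'|$ is large, it follows that $0<k_1\le C_1|k'|$. All coordinates of $k$
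are then positive, so $k\in\Lambda$. Moreover $|k'|\le|k|\le C_1|k'|$, and
\eqref{eq-dist} gives $\al\in P_{k,p}(\theta(|k|))$. Fubini's theorem completes
the proof.
\end{proof}

\begin{proof}[Proof of the divergence parts of Theorem~\ref{thm-main}]
Let $v(t)=1/\ka(\tau(t))$ in (a) and $v(t)=1/\ka^*(\tau(t))$ in (b). Then $v$ is
nonincreasing, and $\int_1^\infty t^nv(it)\,dt=\infty$ for every $i\ge1$. Choose
$1=t_1<t_2<\dots$, tending to infinity, so that
$\int_{t_i}^{t_{i+1}}t^nv(it)\,dt\ge i$. Let $a(t)=i$ for $t_i\le t<t_{i+1}$, and
put
\[
 \theta(t)=\Bigl(\frac{v(ta(t))}{a(t)}\Bigr)^{1/b},\quad
 s(t)=\tau(ta(t))\quad\text{and}\quad r(t)=e^{-s(t)}.
\]
Then $a(t)\to\infty$ and $\theta$ satisfies the assumptions of
Lemma~\ref{lem-KG}. By \eqref{eq-tau}, $a(t)\le Cs(t)^C$, while
$\ka(s)\le\ka^*(s)\le C(1+s)e^{s/2}$. Hence $r(t)\le\theta(t)\le1$ for large $t$.

Enumerate the pairs $(k,p)\in\Lambda\times\Z$ with $\dist(P_{k,p},U)\le1$. Each
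$k$ occurs only finitely many times, so $|k|\to\infty$ along the enumeration, and
we may omit the pairs with small $|k|$. Let $T$ be the set of all points in $U$
lying in infinitely many of the sets $P_{k,p}(r(|k|))$. By Lemma~\ref{lem-KG},
almost every point of $U$ lies in infinitely many of the sets
$P_{k,p}(\theta(|k|))$.

In (a), we have $g(r(t))^{1/b}=v(ta(t))^{1/b}\ge\theta(t)$, so
Theorem~\ref{thm-AB} gives $\Hh(T)=\infty$. In (b), we have
$\theta(t)^b\ka^*(s(t))=1/a(t)\to0$, so Proposition~\ref{prop-mtp} gives
$\capp_KT=\capp_KU$. Removing the resonant points from $T$ affects neither
conclusion, since they have zero $\Hh$-measure and zero $K$-capacity.

It remains to check that every nonresonant $\al\in T$ belongs to $\cC$. Let
$\al\in P_{k,p}(r(t))$, where $t=|k|$ is large, and let $2^{m-1}<t\le2^m$. By
\eqref{eq-dist} and \eqref{eq-tau},
\[
 L_m(\al)\ge s(t)-\log(\sqrt n\,t)\ge\tfrac12s(t).
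\]
Thus $\phi(L_m(\al))\ge ta(t)/A$, and $2^{-m}\phi(L_m(\al))\ge a(t)/2A$. As $t$
can be taken arbitrarily large, $\al\in\cC$.
\end{proof}

\section{Nonlinearizable germs and continued fractions}\label{sect-appl}

We can now return to the linearization problem. The following lemma is Cremer's
argument from~\cite{Cremer}, written in several variables.

\begin{lem}\label{lem-cremer}
If $\la$ is nonresonant and $\inf|\la^k-\la_j|^{1/|k|_1}=0$, where the infimum is
taken over $|k|_1\ge2$ and $1\le j\le n$, then $\la\in\cN_n$.
\end{lem}

\begin{proof}
Let $f_{k,j}$ denote the Taylor coefficients of the $j$th component of a germ $f$
as in \eqref{eq-germ}. There is a unique formal map $H(z)=z+O(|z|^2)$ with
$f(H(z))=H(\la_1z_1,\dots,\la_nz_n)$. Its coefficients satisfy
\[
 (\la^k-\la_j)H_{k,j}=f_{k,j}+R_{k,j},\quad|k|_1\ge2,
\]
where $R_{k,j}$ depends only on coefficients of $f$ and $H$ of order less than
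$|k|_1$. Choose $f_{k,j}=\pm1$ inductively so that $|f_{k,j}+R_{k,j}|\ge1$. Then
$f$ converges in the unit polydisc. On the other hand,
$|H_{k,j}|\ge|\la^k-\la_j|^{-1}$, so $H$ diverges. Any holomorphic linearization
can be normalized to be tangent to the identity, and would then equal $H$. Hence
$f$ is not linearizable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Cn}]
We use Theorem~\ref{thm-main} with $\F=\C$, $\phi(s)=s$ and $\beta=1$. Its
integral tests are then equivalent to those in Theorem~\ref{thm-Cn}. Let
\[
 \Pi(\al)=(e^{2\pi i\al_1},\dots,e^{2\pi i\al_n})\quad\text{and}\quad\la=\Pi(\al).
\]
For every multiindex $k$,
\[
 |\la^k-\la_j|=|\la_j|\,|e^{2\pi i(k-e_j)\cdot\al}-1|,
\]
and $\min\{1,|e^{2\pi iz}-1|\}$ is comparable to $\min\{1,\|z\|\}$ for $z\in\C$.
Moreover, $|k-e_j|\le|k|_1\le n|k-e_j|+1$. Thus, for $m\ge1$ and with $C$
depending on $\al$,
\[
 \log^+\frac1{\omega(\la,2^m)}-C\le L_m(\al)\le\log^+\frac1{\omega(\la,n2^m+1)}+C.
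\]
It follows that $\cX_n=\Pi(\cE)$. It also follows that every $\la\in\Pi(\cC)$
satisfies the assumptions of Lemma~\ref{lem-cremer}, so $\Pi(\cC)\subset\cN_n$.

The map $\Pi$ is locally bi-Lipschitz and takes $\cS$ onto
$\{\la:0<\min_j|\la_j|<1<\max_j|\la_j|\}$. By \eqref{eq-doubling}, bi-Lipschitz
maps change $\Hh$ and $\capp_K$ by at most constant factors. Finally, a countable
union of sets of zero $K$-capacity has zero $K$-capacity, by
Lemma~\ref{lem-M2}. The result therefore follows from Theorem~\ref{thm-main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-one}]
Let $\F=\R$ and $n=1$. We show that an irrational $\al$ belongs to $\cE$ if and
only if
\begin{equation}\label{eq-cf}
 \sum_{i=1}^\infty\Bigl(\frac{\phi(\log q_{i+1})}{q_i}\Bigr)^\beta=\infty.
\end{equation}
If $i\ge1$ and $q_i\le2^m<q_{i+1}$, then the best approximation property of the
convergents gives $L_m(\al)=\log(1/\|q_i\al\|)$, and so
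\[
 \log q_{i+1}\le L_m(\al)\le\log2q_{i+1}\le2\log q_{i+1}.
\]
These values of $m$ contribute at most a constant times the $i$th term in
\eqref{eq-cf} to the series defining $\cE$. Conversely, if $2^{m-1}<q_i\le2^m$,
then $L_m(\al)\ge\log q_{i+1}$, and the $i$th term in \eqref{eq-cf} is at most
$(2^{1-m}\phi(L_m(\al)))^\beta$. Each $m$ arises from at most two indices $i$,
because $q_{i+2}\ge2q_i$. This proves the equivalence.

Now apply Theorem~\ref{thm-main} with $\beta=1$. The choice $\phi(s)=s$ gives the
Brjuno condition and the test \eqref{eq-test-one}. Since $\sum_i1/q_i<\infty$,
the choice $\phi(s)=\log(1+s)$ gives the P\'erez-Marco condition. In this case
$\tau(t)=e^t-1$, and the substitution $s=\tau(t)$ gives the stated test.
\end{proof}

We conclude by evaluating the tests for some explicit scales. The formulas for
$\ka$ below are meant for large $s$.

\begin{example}
(a) Let $n\ge2$, $\phi(s)=s$ and $\beta=1$, with $\F=\R$ or $\F=\C$. For
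$\ka(s)=s^{n+1}\log^\sigma s$, the set of non-Brjuno vectors has zero
$\Hh$-measure exactly when $\sigma>1$. For $\ka(s)=s^n\log^\sigma s$, it has zero
$K$-capacity exactly when $\sigma>1$. In particular, for $\ka(s)=s^{n+1}$ it has
zero $K$-capacity but infinite $\Hh$-measure.

(b) For $\ka(s)=(\log s)^2(\log\log s)^\sigma$, the numbers failing the
P\'erez-Marco condition form a set of zero $K$-capacity exactly when $\sigma>1$.
The range $\sigma>2$ was obtained in~\cite{AA}.

(c) Let $u,v>0$. Upper bounds for the set of irrational numbers with
$\sum_iq_i^{-v}\log^uq_{i+1}=\infty$ were studied by Akramov~\cite{Akramov}. This
is \eqref{eq-cf} with $\phi(s)=s^{u/v}$ and $\beta=v$. The set therefore has zero
$\Hh$-measure and zero $K$-capacity if
$\int_1^\infty s^{2u/v-1}\,ds/\ka(s)<\infty$. Otherwise it has infinite
$\Hh$-measure and full $K$-capacity in every bounded open interval.
\end{example}

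\end{document}
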